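\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\spfl}{\mathfrak{sf}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\grad}{grad}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}

\title[Iteration and nonexistence of closed geodesics]{Optimal growth of the spectral flow and the failure of the semi-Riemannian Gromoll--Meyer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which sequences occur as the spectral flows of the iterates of a closed semi-Riemannian geodesic, for each signature and causal character. This gives the growth theorem of Javaloyes and Piccione with optimal constants. We then show that the multiplicity theorem which motivated it is false: there are compact, simply connected, geodesically complete semi-Riemannian manifolds whose free loop spaces have unbounded Betti numbers and which have no closed geodesic.
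\end{abstract}

\maketitle

\section{Introduction}

A closed geodesic of a semi-Riemannian manifold $(M,g)$ is a nonconstant critical point $\gamma$ of the energy on the free loop space. Its iterates $\gamma^{(N)}$ are critical points too, and any variational count of closed geodesics has to control them. For Riemannian metrics, Bott's formula \cite{Bott} shows that the Morse index of $\gamma^{(N)}$ either vanishes or grows linearly. Gromoll and Meyer \cite{GM} deduced that a compact simply connected Riemannian manifold has infinitely many prime closed geodesics if the Betti numbers of its free loop space are unbounded.

When $g$ is indefinite, the role of the Morse index is played by the spectral flow $\spfl(\gamma)$ of Benevieri and Piccione \cite{BP}. Javaloyes and Piccione \cite{JP} extended Bott's formula to this invariant. They proved that $L_\gamma=\lim\frac1N\spfl(\gamma^{(N)})$ exists and that
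\begin{equation}\label{eq:growth}
\big|\spfl(\gamma^{(N+P)})-\spfl(\gamma^{(N)})-P\,L_\gamma\big|\le C\qquad(N,P\ge1),
\end{equation}
with a constant that can be of order $n^2$, where $n=\dim M$. From this they obtained the counting lemma of Gromoll and Meyer, as a step towards a multiplicity theorem. Such a theorem is known for stationary spacetimes with a compact Cauchy surface \cite{BMP}. For geodesics that are not lightlike, Hu, Portaluri and Yang \cite{HPY} later expressed a variant of the spectral flow as a Maslov-type index. For that index one has Long's precise iteration formula \cite{Long} and the optimal inequalities of Liu and Long \cite{LL}.

Our first purpose is to describe the sequences $\spfl(\gamma^{(N)})$ completely. Put $d=n-2$ if $\gamma$ is lightlike and $d=n-1$ otherwise. For each signature and causal character with $d\ge1$, we give a necessary and sufficient condition for a sequence of integers to occur (Theorem~\ref{thm:iteration}). It follows that \eqref{eq:growth} holds with $C=2d$, and that no smaller constant works in any of these cases (Corollary~\ref{cor:sharp}). For geodesics that are not lightlike, necessity can be extracted from \cite{HPY,Long,LL}, and in the Riemannian case it goes back to \cite{Bott,BTZ}. What we add is the lightlike case and sufficiency.

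Our second purpose is to decide whether this growth leads to a Gromoll--Meyer theorem. It does not. We prove that \emph{for every closed connected manifold $Q$ there is a closed simply connected manifold $M_0$ such that $Q\times M_0$ carries a geodesically complete semi-Riemannian metric without closed geodesics} (Theorem~\ref{thm:none}). Compact manifolds without closed geodesics were first found by Allout, Belkacem and Zeghib \cite{ABZ}, and a complete one was found recently by Allout and Chaib \cite{AC}. Those examples are aspherical quotients of Lie groups, so they do not satisfy the hypotheses of Gromoll and Meyer. To our knowledge, no simply connected example was known.

The iteration theorem is obtained by studying periodic differential systems (Section~\ref{sec:systems}) and reducing the index form to such a system of rank $d$ (Section~\ref{sec:iterates}). The counterexample starts from the six-dimensional manifold $\Sigma$ of \cite{AC}. We observe that $\Sigma$ can replace a factor $\R$ without creating closed geodesics (Section~\ref{sec:aperiodic}). With enough such factors available, a further copy of $\Sigma$ can be filled in by any manifold that it bounds (Section~\ref{sec:filling}). In a long product of copies of $\Sigma$ we fill in the factors one at a time, which kills the fundamental group, and we separate the stages by walls that no geodesic crosses (Section~\ref{sec:none}). The walls use a rotation of the light cones, a device familiar from the Lorentzian tori of \cite{Gal,Suhr}.

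Our examples have large dimension, and their index is about half of it. The method does not decide whether a compact simply connected \emph{Lorentzian} manifold must have a closed geodesic.

\section{The Bott function of a periodic system}\label{sec:systems}

\subsection{The relative index}
Let $B,B'$ be bounded Fredholm Hermitian forms on a Hilbert space, with compact difference. We write $\ind(B,B')$ for minus the spectral flow of any path of compact perturbations from $B'$ to $B$. As in \cite{JP}, zero eigenvalues count as nonnegative, so $\ind(B,B')$ is the difference of the Morse indices when these are finite. The following properties are standard \cite{BP,Ph}.
\begin{itemize}
\item[(R1)] $\ind$ is additive under direct sums, and $\ind(B,B'')=\ind(B,B')+\ind(B',B'')$.
\item[(R2)] $\ind(B,B')=0$ if the kernel has constant dimension along such a path.
\item[(R3)] If $K$ is compact and small, then $0\le\ind(B+K,B)\le\dim\Ker B$. If $K$ is compact and positive definite and $s>0$ is small, then $B\pm sK$ are nondegenerate, $\ind(B+sK,B)=0$ and $\ind(B-sK,B)=\dim\Ker B$.
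\end{itemize}

\subsection{Admissible functions}
A \emph{system} of rank $d\ge1$ consists of a matrix $G=\operatorname{diag}(\pm1)$ and smooth $1$-periodic real $d\times d$ matrices $\Gamma$ and $R$, with $\Gamma$ antisymmetric and $R$ symmetric for $G$. Put $D=\frac{\mathrm d}{\mathrm dt}+\Gamma$. For $z\in\mathbb S^1$, consider on
$\mathcal H_z=\{V\in H^1([0,1],\C^d):V(1)=zV(0)\}$ the Hermitian forms
\[B(V,V)=\int_0^1G(DV,DV)+G(RV,V),\qquad J(V,V)=\int_0^1G(V',V')+G(V,V).\]
The form $J$ is nondegenerate. The \emph{Bott function} of the system is $\Lambda(z)=\ind(B|_{\mathcal H_z},J|_{\mathcal H_z})$. If $G=I$, it is the Morse index of $B$. If $G=-I$, it is minus the number of nonpositive eigenvalues of $-B$.

Let $\mathfrak P$ be the map $(V(0),DV(0))\mapsto(V(1),DV(1))$ on solutions of $D^2V=RV$. It preserves the symplectic form $\varpi((v,v'),(w,w'))=G(v,w')-G(v',w)$, and $\Ker B|_{\mathcal H_z}\cong\Ker(\mathfrak P-z)$. We write $\mathfrak P_s$ for the map of the system with $R+sG$ in place of $R$. This change adds $s\int|V|^2$ to $B$.

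\begin{defin}
A function $\Lambda:\mathbb S^1\to\Z$ is \emph{$d$-admissible} if it is lower semicontinuous, satisfies $\Lambda(\bar z)=\Lambda(z)$, has total variation at most $2d$, and satisfies $\Lambda(1)\equiv d\pmod2$ when the total variation equals $2d$.
\end{defin}

The next lemma is a form of the classical parity relation behind instability criteria (see \cite{HPY}).

\begin{lem}\label{lem:parity}
If $\det(I-\mathfrak P)\ne0$, its sign is $(-1)^{d+\Lambda(1)}$.
\end{lem}
\begin{proof}
Let $\kappa$ be $(-1)^{\Lambda(1)}$ times this sign. Suppose that $E=\Ker(I-\mathfrak P_{s_0})\neq0$, and let $v,w\in E$ correspond to the solutions $V,W$. Differentiating the Wronskian gives
$\frac{\mathrm d}{\mathrm ds}\big|_{s_0}\varpi(\mathfrak P_sv,w)=-\int V\cdot W$,
which is a definite form on $E$. The image of $I-\mathfrak P_{s_0}$ is the $\varpi$-orthogonal of $E$. Hence $\det(I-\mathfrak P_s)$ vanishes at $s_0$ to order exactly $\dim E$. By (R3), $\Lambda(1)$ drops by $\dim E$ there.

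So $\kappa$ is constant on each line $R+sG$, off a discrete set. It is also locally constant wherever it is defined. It therefore extends to a locally constant, hence constant, function on the affine space of all systems with the given $G$. For $B=J$ it equals $(-1)^d$.
\end{proof}

\begin{prop}\label{prop:necessary}
The Bott function of a system of rank $d$ is $d$-admissible. It is nonnegative if $G=I$ and nonpositive if $G=-I$.
\end{prop}
\begin{proof}
The signs and the symmetry are clear. The substitution $V=e^{2\pi i\phi t}W$ transports the forms on $\mathcal H_{e^{2\pi i\phi}}$ to continuous families on $\mathcal H_1$, with compact differences. By (R1)--(R3), for $z$ near $z_0$,
\begin{equation}\label{eq:jump}
\Lambda(z_0)\le\Lambda(z)\le\Lambda(z_0)+\dim\Ker(\mathfrak P-z_0).
\end{equation}
Thus $\Lambda$ is a lower semicontinuous step function. Choose a finite set containing $1$ on which its total variation is attained. For small $s>0$, the Bott function $\Lambda^s$ of the perturbed system agrees with $\Lambda$ on this set, and $\mathfrak P_s$ has no eigenvalue in it. By \eqref{eq:jump}, the one-sided limits of $\Lambda^s$ at $z$ differ by at most $\dim\Ker(\mathfrak P_s-z)$. So the variation of $\Lambda$ is at most $\sum_{|z|=1}\dim\Ker(\mathfrak P_s-z)\le2d$.

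If equality holds, all eigenvalues of the real matrix $\mathfrak P_s$ lie in $\mathbb S^1\setminus\{1\}$. Then $\det(I-\mathfrak P_s)>0$, and Lemma~\ref{lem:parity} gives the parity.
\end{proof}

\subsection{Realization}
For $\theta\in\R$ put $\Lambda_\theta(e^{2\pi i\phi})=\lceil\theta-\phi\rceil+\lceil\theta+\phi\rceil-1$. If $\theta>0$, this is the number of $m\in\Z$ with $|m+\phi|<\theta$. If $\theta\le0$, it is minus the number of $m$ with $|m+\phi|\le|\theta|$. One has
\begin{equation}\label{eq:identities}
\Lambda_{\theta+\frac12}(z)=\Lambda_\theta(-z)+1,\qquad
\Lambda_{\theta+1}=\Lambda_\theta+2,\qquad
\sum_{z^N=1}\Lambda_\theta(z)=2\lceil N\theta\rceil-1.
\end{equation}

\begin{lem}\label{lem:blocks}
A $d$-admissible function is a sum of $d$ functions, each of which is an integer constant or some $\Lambda_\theta$.
\end{lem}
\begin{proof}
Let $k_0=\min\Lambda$. The sets $\{\Lambda\ge l\}$, for integers $l>k_0$, consist of $e$ open arcs in all, where $2e$ is the total variation. Each arc is centered at $1$, is centered at $-1$, or belongs to a conjugate pair. Accordingly, $\Lambda-k_0$ is a sum of terms
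\[\text{(a) }\Lambda_\theta(z),\qquad\text{(b) }\Lambda_\theta(-z),\qquad\text{(c) }\Lambda_\beta(z)+\Lambda_{-\alpha}(z),\]
with $0<\theta\le\frac12$ and $0\le\alpha<\beta\le\frac12$. If $e_b$ terms are of kind (b), then $\Lambda(1)\equiv k_0+e-e_b\pmod 2$. Hence
\begin{equation}\label{eq:k0}
k_0\equiv e_b\pmod2\qquad\text{if }e=d.
\end{equation}
By \eqref{eq:identities}, $\Lambda=k_0-e_b+\sum_{j=1}^e\Lambda_{\theta_j}$ for suitable $\theta_j$. If $e=d$, the constant is even and can be absorbed into $\theta_1$.
\end{proof}

\begin{prop}\label{prop:sufficient}
Fix $G$. Let $\Lambda$ be $d$-admissible, nonnegative if $G=I$ and nonpositive if $G=-I$. Then $\Lambda$ is the Bott function of a system with this $G$.
\end{prop}
\begin{proof}
We begin with scalar systems with $\Gamma=0$. By Fourier series, $R=-4\pi^2\theta^2$ gives $\Lambda_\theta$ if $G=1$ and $\theta>0$, and also if $G=-1$ and $\theta\le0$. All instability intervals of the Mathieu equation are nonempty \cite{MW}. A parameter in the $k$-th one, $k\ge0$, gives the constant function $k$ if $G=1$, and $-k$ if $G=-1$.

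Suppose that $G$ is indefinite, and assign the $d$ summands of Lemma~\ref{lem:blocks} to its diagonal entries. Add to the summands even integers with sum zero, very positive where the entry is $1$ and very negative where it is $-1$. Each summand is then realized by a scalar system, and we take the direct sum.

Suppose that $G=I$, and use the terms (a)--(c) above; now $k_0\ge0$. Call a scalar system \emph{twisted} if it is given the boundary condition $V(1)=-zV(0)$. A sum of two twisted systems becomes an ordinary system in a frame rotating by the angle $\pi t$. Terms (a) and (b) are realized by ordinary and twisted scalar systems. For any $0\le\alpha<\beta$, the function (c) counts the $m$ with $\alpha<|m+\phi|<\beta$. It is realized in rank two by
\[\Gamma=\pi(\alpha+\beta)\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad R=-\pi^2(\beta-\alpha)^2I.\]
So far the total rank is $e$. If $e<d$, add $d-e$ scalar systems with constant Bott functions $k_0,0,\dots,0$, and twist the first one if $e_b$ is odd. If $e=d$ and $e_b$ is odd, replace one twisted summand by the ordinary system realizing $\Lambda_{\theta+1/2}$; this adds $1$. By \eqref{eq:k0}, when $e=d$ the part of $k_0$ still missing is even and nonnegative. We supply it by adding an integer to $\theta$ or $\beta$ in one summand. In all cases an even number of summands is twisted.

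If $G=-I$, the same systems give minus the same counts, with weak inequalities in place of strict ones. The superlevel sets of $-\Lambda$ consist of closed arcs, possibly points. So the preceding construction applies to $-\Lambda$, with $\theta=0$ and $\alpha=\beta$ now allowed.
\end{proof}

\section{The spectral flow of the iterates}\label{sec:iterates}

\subsection{Reduction to the screen}
Let $\gamma:[0,1]\to M$ be a closed geodesic, and let $\nu$ be the index of $g$. In this section we assume, as the definition in \cite{JP} requires, that $\gamma$ has a periodic orthonormal frame. Equivalently, its holonomy lies in the identity component of the orthogonal group. This always holds for $\gamma^{(2)}$.

Such a frame turns the index form into the form $B$ of a system of rank $n$. Let $B_0=\int G(V',V')$. The spectral flow is $\spfl(\gamma)=-\ind(B|_{\mathcal H_1},B_0|_{\mathcal H_1})$, and it does not depend on the frame \cite[Theorem~5.6]{BP}. The Fourier theorem \cite[Theorem~5.3]{JP} states that
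$\spfl(\gamma^{(N)})=-\sum_{z^N=1}\ind(B|_{\mathcal H_z},B_0|_{\mathcal H_z})$.
By Fourier series, $\ind(B_0,J)$ equals $-\nu$ on $\mathcal H_1$ and $0$ on the other $\mathcal H_z$. Thus, if $\widehat\Lambda$ is the Bott function of this system,
\begin{equation}\label{eq:fourier}
\spfl(\gamma^{(N)})=-\nu-\sum_{z^N=1}\widehat\Lambda(z).
\end{equation}

The \emph{screen} of $\gamma$ is $\dot\gamma^\perp$ if $\gamma$ is not lightlike, and $\dot\gamma^\perp/\R\dot\gamma$ if it is. It has rank $d$, and its signature is determined by $n$, $\nu$ and the causal character. The components of the stabilizer of $\dot\gamma(0)$ inject into those of the orthogonal group. So we may use a periodic frame made of a multiple of $\dot\gamma$, orthonormal fields $e_1,\dots,e_d\perp\dot\gamma$ and, in the lightlike case, a null field $E\perp e_j$ with $g(\dot\gamma,E)=1$. On the span of the $e_j$ the index form is the form $B_S$ of a system of rank $d$. Let $\Lambda$ be its Bott function.

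\begin{lem}\label{lem:screen}
We have $\widehat\Lambda(z)=\Lambda(z)$ for $z\ne1$ and $\widehat\Lambda(1)=\Lambda(1)-\varepsilon$. Here $\varepsilon=0$ if $\gamma$ is spacelike, $\varepsilon=1$ if it is timelike, and $\varepsilon\in\{0,1\}$ if it is lightlike.
\end{lem}
\begin{proof}
In the first two cases $B$ is the direct sum of $B_S$ and $\pm\int|a'|^2$. In the lightlike case write $V=a\dot\gamma+cE+x$, with $x$ in the span of the $e_j$. Since $\dot\gamma$ is parallel and is annihilated by the curvature term,
\[B=2\operatorname{Re}\int a'\bar c'+B_S(x)+K(c,x),\]
where $K$ is a compact form that vanishes when $c=0$. Without $K$, the Bott function would be $\Lambda(z)$ for $z\ne1$ and $\Lambda(1)-1$ for $z=1$.

Write $c=c_0+c_1$, where $c_0$ is the mean of $c$ if $z=1$, and $c_0=0$ otherwise. Replace $K(c,x)$ by $K(c_0+sc_1,x)$, for $0\le s\le1$, and consider an element of the kernel. Variations of $a$ give $c_1=0$. Variations of $(c_0,x)$ then show that $(c_0,x)$ is in the kernel of $B_*=B_S(x)+K(c_0,x)$. Variations of $c_1$ can be solved uniquely for $a$, up to a constant if $z=1$. So the dimension of the kernel does not depend on $s$, and by (R2) we may take $s=0$.

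This settles the case $z\neq1$, and it gives $\varepsilon=1-\ind(B_*,0\oplus B_S)$. By (R3), adding a small positive multiple of $|c_0|^2+\int|x|^2$ to both forms preserves their relative index and makes $B_S$ nondegenerate. Completing the square then deforms $B_*$, through congruent forms, into the direct sum of $B_S$ and a form on $\C$. Hence the relative index is $0$ or $1$.
\end{proof}

\subsection{The iteration theorem}

\begin{teo}\label{thm:iteration}
Fix the dimension $n$, the index $\nu$, and a causal character for which $d\ge1$. A sequence of integers equals $\spfl(\gamma^{(N)})$, $N\ge1$, for some closed geodesic with these data if and only if it has the form
\[\varepsilon-\nu-\sum_{z^N=1}\Lambda(z),\]
where:
\begin{itemize}
\item $\Lambda$ is $d$-admissible, nonnegative if the screen is positive definite, and nonpositive if it is negative definite;
\item $\varepsilon$ is $0$ in the spacelike case, $1$ in the timelike case, and either value in the lightlike case.
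\end{itemize}
\end{teo}
\begin{proof}
Necessity follows from \eqref{eq:fourier}, Lemma~\ref{lem:screen} and Proposition~\ref{prop:necessary}. Conversely, realize $\Lambda$ by a system with the signature of the screen (Proposition~\ref{prop:sufficient}). Near the central circle of $(\R/\Z)\times\R^{n-1}$ put
\[g=g_0+G(\mathrm dx+\Gamma x\,\mathrm dt,\ \mathrm dx+\Gamma x\,\mathrm dt)+G(Rx,x)\,\mathrm dt^2,\qquad x\in\R^d.\]
Here $g_0=\pm\mathrm dt^2$ in the spacelike and timelike cases, and $g_0=2\,\mathrm dt\,\mathrm dc+\kappa c^2\mathrm dt^2$ in the lightlike case. Expanding the energy to second order shows that the central circle is a geodesic whose screen system is the given one. In the lightlike case $B_*=B_S+\kappa|c_0|^2$, so $\kappa=1$ gives $\varepsilon=1$ and $\kappa=-1$ gives $\varepsilon=0$.
\end{proof}

\begin{cor}\label{cor:sharp}
If $d\ge1$, then for all $N,P\ge1$,
\begin{gather*}
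-d<\spfl(\gamma^{(N)})+\nu-\varepsilon-NL_\gamma\le d,\\
\big|\spfl(\gamma^{(N+P)})-\spfl(\gamma^{(N)})-PL_\gamma\big|<2d.
\end{gather*}
These constants are optimal for each signature and causal character.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:blocks} and \eqref{eq:identities}, the quantity $E_N$ bounded in the first line is a sum of at most $d$ terms $1-2(\lceil N\theta_j\rceil-N\theta_j)\in(-1,1]$. This gives both inequalities. For optimality take $\Lambda=d\,\Lambda_{\pm1/q}$ with an integer $q\ge3$, using the minus sign if the screen is negative definite. This function is admissible, and $E_q=d$, $E_{q\pm1}=-d+2d/q$.
\end{proof}

\section{Aperiodic Hamiltonians}\label{sec:aperiodic}

From now on, a \emph{Hamiltonian} on a manifold $Z$ is a smooth function on $T^*Z$ that is a quadratic form on each fiber. The nondegenerate ones are the functions $\frac12g^{-1}$, for $g$ a semi-Riemannian metric. An orbit is \emph{trivial} if it lies in the zero section. We call $H$ \emph{aperiodic} if it is nondegenerate and all its periodic orbits are trivial; this means that $g$ has no closed geodesic. Negatives of aperiodic Hamiltonians are aperiodic, and so are sums on product manifolds. We normalize periods to $1$ and denote averages by a bar.

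Hamiltonians on $Z\times\R^k$ will always be invariant under the translations of $\R^k$. We write them as $H(x,p,\omega)$, where $(x,p)\in T^*Z$ and $\omega\in\R^k$ is the conserved momentum. Along a periodic orbit $\overline{\partial_\omega H}=0$, because the position in $\R^k$ closes up.

\subsection{Passive Hamiltonians}
We call $H$ \emph{passive} if it has the form
\[H=p(X_\omega(x))+V_x(\omega),\]
where $X_\omega$ is a vector field on $Z$ depending linearly on $\omega$. Then $\dot x=X_\omega(x)$. Such an $H$ is nondegenerate exactly when, at each $x$, the map $\omega\mapsto X_\omega(x)$ is onto and $V_x$ is nondegenerate on its kernel.

\begin{lem}\label{lem:passive}
If $H$ is passive and nondegenerate, every periodic orbit with constant $x$ is trivial. In particular, $H$ is aperiodic if $X_\omega=\grad\langle\omega,F\rangle$ for a Riemannian metric on $Z$ and a map $F:Z\to\R^k$.
\end{lem}
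\begin{proof}
We have $\partial_pH=0$ and $\overline{\partial_\omega H}=0$. Both derivatives are linear in the momenta, so $(\bar p,\omega)$ lies in the kernel of $H$ at $x$ and therefore vanishes. Since $\omega=0$, we get $\dot p=0$ and $p=\bar p=0$.
\end{proof}

\subsection{A compact substitute for the line}
The polynomial $x^4-x^3-x^2-x+1$ is irreducible. Its roots are $e^{\pm\ell}$ and $e^{\pm i\alpha}$, with $\ell>0$ and $\alpha/\pi$ irrational. Its companion matrix shows that the map
\[T(y_1+iy_2,\,y_3,\,y_4)=\big(e^{i\alpha}(y_1+iy_2),\,e^{\ell}y_3,\,e^{-\ell}y_4\big)\]
preserves a lattice $\mathcal L\subset\R^4$. By irreducibility, no proper $T$-invariant subspace contains a nonzero lattice vector. Hence
\begin{equation}\label{eq:lattice}
w_3\neq0\quad\text{and}\quad w_4\neq0\qquad\text{for all }w\in\mathcal L\setminus\{0\}.
\end{equation}
Let $\Sigma$ be the quotient of $\R^2\times\R^4\ni(b,y)$ by the translations of $y$ by $\mathcal L$, the translation of $b_1$ by $2\pi$, and the map $(b,y)\mapsto(b_1+\alpha,b_2+\ell,Ty)$. It is a closed $6$-manifold, fibered in $4$-tori over a $2$-torus. Since $\alpha/\pi$ is irrational, it has the following property.
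\begin{itemize}
\item[$(*)$] If $b_1$ is constant along the lift of a closed curve, then $b_2$ is periodic, and over one period $y$ changes by a vector $w\in\mathcal L$.
\end{itemize}
A global frame on $\Sigma$ is given by $\partial_i=\partial/\partial b_i$, $i=1,2$, and the commuting fields
\begin{align*}
Y_1&=\cos b_1\,\partial_{y_1}+\sin b_1\,\partial_{y_2},&Y_2&=-\sin b_1\,\partial_{y_1}+\cos b_1\,\partial_{y_2},\\
Y_3&=e^{b_2}\partial_{y_3}+e^{-b_2}\partial_{y_4},&Y_4&=e^{-b_2}\partial_{y_4}.
\end{align*}
Put $v_i=p(\partial_i)$, $u_j=p(Y_j)$ and $\mu=u_3-u_4$. For any Hamiltonian invariant under the local translations of $y$,
\begin{equation}\label{eq:u}
\dot u_1=\dot b_1u_2,\qquad\dot u_2=-\dot b_1u_1,\qquad\dot\mu=\dot b_2\mu,\qquad\dot u_4=-\dot b_2u_4.
\end{equation}
Define
\[H'=v_1u_1+\tfrac12(v_2^2+u_3^2-u_4^2),\qquad H_\Sigma=H'+\tfrac12u_2^2.\]
The metric given by $H_\Sigma$ is the example of Allout and Chaib \cite{AC}, on a quotient of the kind introduced in \cite{ABZ}. We need the following extension of their result.

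\begin{lem}\label{lem:line}
If $K(x,p,\omega)$ is aperiodic on $Z\times\R$, then $K(x,p,u_2)\pm H'$ is aperiodic on $Z\times\Sigma$. In particular, $H_\Sigma$ is aperiodic.
\end{lem}
\begin{proof}
Nondegeneracy is clear, and it suffices to treat the plus sign. Besides \eqref{eq:u} we have
\begin{equation}\label{eq:v}
\dot b_1=u_1,\qquad\dot b_2=v_2,\qquad\dot v_2=-\mu^2,\qquad\dot v_1=-v_1u_2+u_1\,\partial_\omega K.
\end{equation}
Consider a periodic orbit. From $\dot u_2=-u_1^2$ we get $u_1=0$, so $b_1$ and $u_2$ are constant. Likewise $\mu=0$ and $v_2$ is constant. By $(*)$, $v_2=0$. So $b$ is constant and
\[\dot y=v_1Y_1+(\partial_\omega K)\,Y_2+u_3e^{b_2}\partial_{y_3}.\]
This gives $w_4=0$, and then $w=0$ by \eqref{eq:lattice}. Thus $u_3=u_4=0$ and $\overline{\partial_\omega K}=0$. It follows that $(x,p,u_2)$ defines a periodic orbit of $K$ on $Z\times\R$, so $p=0$ and $u_2=0$. Finally $v_1$ is constant, and it vanishes because $w=0$.
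\end{proof}

\section{Filling in the solvmanifold}\label{sec:filling}

\subsection{A path of Hamiltonians}
We now deform $H_\Sigma$, after adding $18$ lines, into a passive Hamiltonian of gradient type. Denote the momenta of the lines by $\chi,\xi\in\R^3$ and $\zeta\in\R^{12}$. The angles $\phi_1=b_1-\alpha b_2/\ell$ and $\phi_2=2\pi b_2/\ell$ are defined on $\Sigma$ modulo $2\pi$. Let $\mathbf e(\phi)=(\cos\phi,\sin\phi,0)$ and $\mathbf k=(0,0,1)$, fix an embedding $f:\Sigma\to\R^{12}$, and put
\begin{gather*}
\Phi_0=\langle\zeta,f\rangle,\qquad\Phi_1=\langle\chi,\mathbf e(\phi_1)\rangle,\qquad\Phi_2=\tfrac{\ell}{2\pi}\langle\xi,\mathbf e(\phi_2)\rangle,\\
\chi_1=\partial_1\Phi_1,\qquad\chi_2=\Phi_1,\qquad\chi_3=\langle\chi,\mathbf k\rangle,\qquad\zeta^Y=(Y_1\Phi_0,\dots,Y_4\Phi_0).
\end{gather*}
The $\chi_i$ are orthonormal components of $\chi$, and $\zeta\mapsto\zeta^Y$ is onto. We scale $f$ so that $|\zeta^Y|\le|\zeta|$.

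Choose smooth monotone functions of $t\in\R$ as follows, each locally constant outside a compact subset of the indicated interval:
\[\begin{array}{c|c|c|c|c}
(0,1)&(1,2)&(2,3)&(3,4)&(4,5)\\\hline
\sigma:1\to0&\psi:0\to\frac\pi2&\vartheta:0\to\frac\pi2&c:0\to1&\delta:0\to1
\end{array}\]
Choose also a smooth function $a$ with $a=1$ for $t\le2$, $a=0$ for $t\ge4$, and $a'<0$ on $(2,4)$. Put $D=1+\kappa(1-a)$, with $\kappa$ so large that $(c')^2<\kappa(a')^2$ on $(2,4)$. Let
\begin{gather*}
\mathbf n=(1-\sigma)\big(\cos\psi\,\mathbf k+\sin\psi\,\mathbf e'(\phi_2)\big),\\
\tilde u_1=u_1\cos\vartheta+\chi_1\sin\vartheta,\qquad\tilde\chi_1=\chi_1\cos\vartheta-u_1\sin\vartheta,\\
\tilde u_4=u_4\cos\vartheta+\chi_3\sin\vartheta,\qquad\tilde\chi_3=\chi_3\cos\vartheta-u_4\sin\vartheta.
\end{gather*}
On $\Sigma\times\R^{18}$ define
\begin{align*}
H_t={}&\tfrac\sigma2v_2^2+v_2\langle\mathbf n,\xi\rangle-\tfrac12|\xi|^2
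+v_1\tilde u_1+\tfrac12(\chi_2^2-\tilde u_4^2)+\tfrac a2(\tilde\chi_1^2+u_2^2+u_3^2+\tilde\chi_3^2)\\
&+c\langle u,\zeta^Y\rangle-\tfrac D2|\zeta|^2
+\delta v_1\partial_1\Phi_0+v_2(\delta\,\partial_2\Phi_1+\delta^2\partial_2\Phi_0).
\end{align*}
For $t\le0$ this is $H_\Sigma+\frac12(|\chi|^2-|\xi|^2-|\zeta|^2)$.

\begin{lem}\label{lem:path}
Each $H_t$ is nondegenerate, and every periodic orbit of $H_t$ with $\overline{\partial_tH_t}=0$ is trivial.
\end{lem}
\begin{proof}
\emph{Case $t\le3$.} Here $c=\delta=0$. Since $a>0$ and $\sigma+|\mathbf n|^2>0$, the form $H_t$ is a sum of nondegenerate forms in separate variables. Its coefficients in the coordinate frame depend only on $b$ and $t$.

We first show that $b$ is constant along a periodic orbit. If $t\le2$, then $\dot b_1=u_1$ and $\dot u_2=-u_1^2$. So $b_1$ is constant, and $b_2$ is periodic by $(*)$. For $t\le1$ we have $\dot v_2=-\mu^2$, so $v_2$ is constant, and $\dot b_2=\sigma v_2+\langle\mathbf n,\xi\rangle$ is constant as well. For $1\le t\le2$, the function $b_2$ solves a scalar autonomous equation. In both cases $b_2$ is constant. If $2\le t\le3$, then $\dot b_2=\partial_2\Phi_2$. So $\Phi_2$ has derivative $\dot b_2^2$, and $b_2$ is constant. The function $\chi_2\sin\vartheta-u_2\cos\vartheta$ then has derivative $\tilde u_1^2=\dot b_1^2$, so $b_1$ is constant too.

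Consequently all momenta except $v$ are constant. Let $\bar P$ be the average momentum. It is dual to the average velocity, which is a vector $w\in\mathcal L$ tangent to the torus fiber. If $Y^j$ denotes the coframe dual to the $Y_j$, the metric of $H_t$ restricts on this fiber to
\[q=\tfrac1a\big[\sin^2\vartheta\,\big((Y^1)^2+(Y^4)^2\big)+(Y^2)^2+(Y^3)^2\big]-\cos^2\vartheta\,(Y^4)^2,\]
where $Y^3=e^{-b_2}\mathrm dy_3$ and $Y^4=e^{b_2}\mathrm dy_4-e^{-b_2}\mathrm dy_3$.

Let $\partial$ be the derivative with respect to $b_2$ if $t\le2$, and with respect to $t$ if $t>2$, taken with the canonical momenta fixed. Then $\overline{\partial H_t}=0$, by the periodicity of $v_2$ in the first case and by hypothesis in the second. In both cases $\partial H_t$ is affine in $v$. The formula for the derivative of an inverse matrix gives
\[0=\overline{\partial H_t}=(\partial H_t)(\bar P)=-\tfrac12(\partial q)(w,w).\]
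For $t\le2$ we have $(\partial q)(w,w)=-2e^{2b_2}w_4^2$. For $t>2$ we have $(\partial q)(w,w)\ge|a'|a^{-2}e^{-2b_2}w_3^2$. By \eqref{eq:lattice}, $w=0$, so $\bar P=0$. Thus all momenta except $v$ vanish. Then $\dot v=0$, and $v=\bar v=0$.

\emph{Case $3\le t<4$.} Now $H_t$ is the sum of
\[H^b=v_2\partial_2\Phi_2+v_1\partial_1\Phi_1+\tfrac12(\chi_2^2-\chi_3^2-|\xi|^2)
\quad\text{and}\quad\tfrac a2|u|^2+c\langle u,\zeta^Y\rangle-\tfrac D2|\zeta|^2.\]
These are nondegenerate forms in separate variables. By the choice of $\kappa$,
\[\partial_tH_t=\tfrac{a'}2|u|^2+c'\langle u,\zeta^Y\rangle+\tfrac{\kappa a'}2|\zeta|^2\]
is negative definite in $(u,\zeta)$. So $u$ and $\zeta$ vanish along the orbit. The remaining variables give a periodic orbit of the passive Hamiltonian $H^b$ on the product of the base torus with $\R^6$. Using first $\Phi_2$ and then $\Phi_1$, we see that $b$ is constant. Lemma~\ref{lem:passive} applies.

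\emph{Case $t\ge4$.} Here $H_t$ is passive, with $V=\frac12(\chi_2^2-\chi_3^2-|\xi|^2-D|\zeta|^2)$ and
\[X=(\partial_2\Phi_2+\delta\,\partial_2\Phi_1+\delta^2\partial_2\Phi_0)\,\partial_2+(\partial_1\Phi_1+\delta\,\partial_1\Phi_0)\,\partial_1+\sum_j(Y_j\Phi_0)Y_j.\]
The map $(\chi,\xi,\zeta)\mapsto X$ is onto, by its triangular form. Its kernel contains the vector $\chi=\mathbf e(\phi_1)$, $\xi=\zeta=0$, on which $V>0$. The $V$-orthogonal of this vector is $\{\chi_2=0\}$. On the kernel, $\zeta=0$ forces $\chi_1=0$, so $V$ is negative definite on the part of the kernel where $\chi_2=0$. Thus $H_t$ is nondegenerate.

If $\delta>0$, the derivative of $\Phi_2+\delta\Phi_1+\delta^2\Phi_0$ along $X$ is positive wherever $X\ne0$. If $\delta=0$, we use $\Phi_2$, $\Phi_1$ and $\Phi_0$ in turn. In either case the point of $\Sigma$ is constant along a periodic orbit, and Lemma~\ref{lem:passive} applies.
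\end{proof}

\subsection{Extension over a filling}
Let $C$ be a compact $7$-manifold whose boundary is a disjoint union of copies of $\Sigma$. Attach the cylinder $(-\infty,5]\times\partial C$ to obtain a manifold $\widehat C$. Extend the coordinate $t$ of the cylinder to a collar $[5,6)\times\partial C$ in $C$. Write $\omega=(\tau,\chi,\xi,\zeta)\in\R^{19}$.

\begin{prop}\label{prop:filling}
For either choice of sign, there is an aperiodic Hamiltonian $K_C$ on $\widehat C\times\R^{19}$ which equals $p_t\tau\pm\frac12\tau^2+H_t$ for $t\le5$ and is passive off the set $\{t\le4\}$.
\end{prop}
\begin{proof}
Use the same formula on the collar. There it is passive, with
\[X_\omega=\grad\langle\omega,F\rangle,\qquad F=\big(t,\ \mathbf e(\phi_1),\ \tfrac\ell{2\pi}\mathbf e(\phi_2),\ f\big),\]
for the Riemannian metric making $\partial_t,\partial_i,Y_j$ orthonormal. After shrinking the collar, extend this metric to $C$, and extend $F$ to an immersion $C\to\R^{19}$ by general position. The kernels of the maps $\omega\mapsto X_\omega(x)$ form the normal bundle $\mathcal N$ of $F$, of rank $12$.

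By the last case of Lemma~\ref{lem:path}, on the collar $V|_{\mathcal N}$ is positive on a nowhere zero section $e$ and negative definite on its orthogonal. So there it has the form $2\,\mathfrak h(e,\cdot)^2/\mathfrak h(e,e)-\mathfrak h$ for a Euclidean metric $\mathfrak h$ on $\mathcal N$. Since $12>7$, the section $e$ extends to $C$ without zeros. Extending $\mathfrak h$ as well, we obtain a nondegenerate extension of $V|_{\mathcal N}$. A partition of unity extends it to forms $V_x$ on $\R^{19}$ that agree with the given ones near $\partial C$. This defines a nondegenerate $K_C$.

A periodic orbit that stays over $C$ is trivial by Lemma~\ref{lem:passive}. Suppose that a periodic orbit meets $\{t<5\}$, where $\dot t=\tau$. If $\tau\ne0$, it escapes along the cylinder in one direction of time, which is impossible. So $\tau=0$ and $t$ is constant. Since $\dot p_t=-\partial_tH_t$, Lemma~\ref{lem:path} shows that all momenta other than $p_t$ vanish. Then $p_t$ is constant. It equals $\partial_\tau K_C$, which has average zero.
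\end{proof}

\section{Simply connected manifolds without closed geodesics}\label{sec:none}

\begin{teo}\label{thm:none}
For every closed connected manifold $Q$ there is a closed simply connected manifold $M_0$, depending only on $\dim Q$, such that $Q\times M_0$ carries a geodesically complete semi-Riemannian metric without closed geodesics.
\end{teo}

\begin{proof}
Fix a Riemannian metric on $Q$ and an embedding $h:Q\to\R^l$, with $l=2\dim Q$. Let $r=2l+40$, take copies $\Sigma_1,\dots,\Sigma_r$ of $\Sigma$, and put $\epsilon_i=(-1)^i$. Denote by $\omega_i$, $H'_i$ and $H_{\Sigma_i}$ the functions $u_2$, $H'$ and $H_\Sigma$ of the $i$-th copy.

\smallskip
\emph{Step 1: the manifold.} Every closed oriented $6$-manifold bounds a compact oriented one \cite{Thom}. By surgery on interior circles, $\Sigma$ therefore bounds a compact simply connected $7$-manifold $W$. Put $C_1=C_r=W$, and $C_j=W\#W$ for $1<j<r$. The $j$-th \emph{block} is
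\[\big(\widehat C_j\setminus\{t<-1\}\big)\times\prod_{i\ne j}\Sigma_i.\]
Each of its boundary components is a copy of $\prod_i\Sigma_i$. Join block $j$ to block $j+1$ by a \emph{neck} $[0,1]\times\prod_i\Sigma_i$, for $1\le j<r$. The result is a closed manifold $M_0$.

By van Kampen's theorem, $\pi_1(M_0)$ is generated by the fundamental groups of the blocks. That of block $j$ is generated by loops in the factors $\Sigma_i$, $i\ne j$. The manifold $\Sigma_i$ is a factor of every piece other than block $i$. So such a loop slides to the boundary of block $i$, where it contracts in $C_i$. Hence $M_0$ is simply connected. From now on, blocks and necks include the factor $Q$.

\smallskip
\emph{Step 2: the metric.} For block $j$, assign distinct variables $\omega_i$, $i\ne j$, to the following roles:
\begin{itemize}
\item $\tau$ and a vector $\eta\in\R^l$, using even indices outside $\{j-1,j,j+1\}$;
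\item $\chi$, using indices with $\epsilon_i=\epsilon_j$;
\item $\xi$ and $\zeta$, using indices with $\epsilon_i=-\epsilon_j$.
\end{itemize}
Let $I_j$ be the set of indices $i\neq j$ not used for $\tau,\chi,\xi,\zeta$. Take $K_{C_j}$ from Proposition~\ref{prop:filling}, with the sign $\epsilon_j$, and on block $j$ put
\[H=\epsilon_jK_{C_j}+p_Q\big(\grad\langle\eta,h\rangle\big)+\tfrac12\sum_{i\in I_j}\epsilon_i\omega_i^2+\sum_{i\ne j}\epsilon_iH'_i.\]
On the neck between blocks $j$ and $j+1$, whose coordinate we again call $t$, put
\begin{equation}\label{eq:neck}
H=p_t\,A_0(t)\omega+p_Q\big(\grad\langle A_1(t)\omega,h\rangle\big)+\sum_{i=1}^r\epsilon_iH_{\Sigma_i}.
\end{equation}
Here $A=(A_0,A_1)$ is a smooth path of linear surjections $\R^r\to\R\times\R^l$ that involve only even indices other than $j$ and $j+1$. The form \eqref{eq:neck} is nondegenerate, because $\sum\epsilon_i\omega_i^2$ is positive definite in these variables.

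Near its boundary each block already has the form \eqref{eq:neck}, with $A\omega=(\pm\tau,\eta)$. The space of allowed surjections is connected. So we can choose $A$ to match both blocks smoothly and to satisfy
\[A_0(t_1)\omega=-\omega_m,\qquad A_0(t_2)\omega=\omega_m\]
for some $0<t_1<t_2<1$ and some allowed index $m$. This defines a metric on $Q\times M_0$.

\smallskip
\emph{Step 3: no geodesic crosses a neck.} Suppose that an orbit segment runs from the level $t_1$ to the level $t_2$ inside $\{t_1\le t\le t_2\}$. Since $\dot t=A_0(t)\omega$ is nonnegative at both ends, $\omega_m\le0$ at the start and $\omega_m\ge0$ at the end. But $\dot\omega_m=-u_1^2\le0$ in the factor $\Sigma_m$, so $\omega_m\equiv0$. The constant $t_1$ is then a solution of the equation $\dot t=A_0(t)\omega(s)$, where $s$ denotes time. This contradicts uniqueness. Crossings in the other direction are excluded by reversing the geodesic.

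Hence every orbit stays in some set $U_j$, the union of block $j$ with the interiors of the adjacent necks. We have $U_j=Q\times Z_j\times\prod_{i\neq j}\Sigma_i$, where $Z_j$ is $C_j$ with longer collars. On this set
\[H=K_j+\sum_{i\neq j}\epsilon_iH'_i,\]
where $K_j$ is a Hamiltonian on $Q\times Z_j\times\R^{r-1}$, evaluated at the momenta $(\omega_i)_{i\ne j}$.

\smallskip
\emph{Step 4: there are no closed geodesics.} By $r-1$ applications of Lemma~\ref{lem:line}, it suffices to show that $K_j$ is aperiodic. Over the block, $K_j$ is a sum of aperiodic Hamiltonians in separate variables, by Proposition~\ref{prop:filling} and Lemma~\ref{lem:passive}.

So consider a periodic orbit of $K_j$ that meets an open neck. There $\dot t=A_0(t)\omega$, with $\omega$ constant. Each level of $t$ separates $Z_j$, and a closed curve cannot cross it always in the same direction. So $t$ is constant. The point of $Q$ then follows a gradient flow and is constant too. On the neck, $K_j$ is the sum, in separate variables, of $\epsilon_jH_{\Sigma_j}$ and a nondegenerate passive Hamiltonian. The orbit is trivial by Lemmas~\ref{lem:line} and~\ref{lem:passive}.

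\smallskip
\emph{Step 5: completeness.} Consider an orbit in $U_j$, defined for $0\le s<s_*<\infty$. Since $Q\times M_0$ is compact, it suffices to show that all momenta are bounded.

In each factor $\Sigma_i$ with $i\ne j$, equations \eqref{eq:u} and \eqref{eq:v} hold up to the sign $\epsilon_i$. They show that $u_1^2+u_2^2$ and $v_2^2+\mu^2$ are conserved, and then that $u_4$ is bounded. In particular $\omega$ is bounded. The momenta $v_1$ of these factors do not enter the equations for the other momenta. They solve linear equations whose coefficients are bounded once the other momenta are. The momentum $p_Q$ also solves a linear equation with bounded coefficients.

It remains to bound the momentum $p$ along $Z_j$. On the necks and cylinders $\dot t$ is bounded, so there are two possibilities as $s\to s_*$. The first is that the orbit eventually stays in the part of the block where $K_{C_j}$ is passive. Then $|\dot p|\le\mathrm{const}\,(1+|p|)$, and we are done. The second is that it approaches a single level, which lies in a neck or has $t\le4$ in a cylinder. In this case we first bound the velocity $\dot b$ in $\Sigma_j$.
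\begin{itemize}
\item If the level lies in a neck or has $t<1$, then $\dot b_1=\epsilon_ju_1$ is bounded. Also $\dot v_2=-\epsilon_j\mu^2$ and $\dot b_2=\epsilon_j\sigma v_2+O(1)$, with $0\le\sigma\le1$ ($\sigma=1$ in a neck). So $\dot b_2$ is bounded above. By \eqref{eq:u}, $\mu$ is bounded, and hence so are $v_2$ and $\dot b_2$.
\item If $1\le t\le4$, then $\sigma=\delta=0$ near the level, so $\dot b_2$ is bounded. Near the level we also have either $c=0$, so that $u_1^2+u_2^2$ is conserved, or $\vartheta=\frac\pi2$. In both cases $\dot b_1=\epsilon_j\tilde u_1$ is bounded.
\end{itemize}
Because the fields $Y_1,\dots,Y_4$ commute, $\dot u$ consists of the terms in \eqref{eq:u} and of fiber derivatives of the coefficients of $c\langle u,\zeta^Y\rangle$. Thus $|\dot u|\le\mathrm{const}\,(1+|u|)$, and $u$ is bounded. Next, the $b$-derivatives of $H$ are affine in $v$, so $v$ is bounded. Finally, $p_t$ solves a linear equation with bounded coefficients.
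\end{proof}

\begin{cor}
There is a compact, simply connected, geodesically complete semi-Riemannian manifold without closed geodesics whose free loop space has unbounded rational Betti numbers.
\end{cor}
\begin{proof}
Take $Q=S^2\times S^2$. The free loop space of $S^2$ has rational Betti number $1$ in every degree, so that of $Q$ has Betti number $k+1$ in degree $k$. The free loop space of $Q$ is a retract of that of $Q\times M_0$.
\end{proof}

\end{document}
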